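\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[textwidth=440pt,textheight=650pt]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\disc}{\mathbb{D}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Embedding subsets of the Brownian map and the CRT]{On quasisymmetric embeddings of subsets of the Brownian map and the continuum random tree}
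\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Brownian continuum random tree and the Brownian map are random metric spaces of dimension $2$ and $4$. Neither embeds quasisymmetrically into a doubling space. We show that the same is true of every subset of full dimension. Moreover, no such subset has a power quasisymmetric embedding into an independent copy of the space, or one without fixed points into the space itself. All three statements are sharp: there are subsets of dimension arbitrarily close to full that have all three kinds of embedding.

In particular, two independent continuum random trees are almost surely not quasisymmetrically equivalent, and the identity is the only quasisymmetric embedding of the tree into itself.
\end{abstract}
\maketitle

\section{Introduction}
Large random trees and large random planar maps have universal scaling limits. For trees this is the Brownian continuum random tree (CRT) of Aldous \cite{Ald}. For maps it is the Brownian map, by the theorems of Le Gall \cite{LG13} and Miermont \cite{Mie}. The topology of both limits is deterministic: the Brownian map is a sphere, and the CRT is homeomorphic to the self-similar tree studied by Bonk and Tran \cite{BT}. It is natural to ask how much of their randomness survives a quasisymmetric change of metric.

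Troscheit \cite{Tro} found approximate stars with arbitrarily many arms in both spaces, and deduced that neither embeds quasisymmetrically into a doubling space. Hughes \cite{Hug} extended this to Liouville quantum gravity (LQG) metrics. Miller and Tian showed that the two spaces have conformal dimension $1$ and $2$ \cite{MTtree,MTsphere}. They also proved that there is no quasisymmetric homeomorphism between two independent Brownian maps, and no non-trivial one from a Brownian map onto itself \cite{MTrigid}. These results concern mappings defined on the whole space or on open sets. The rigidity theorem relies on the conformal structure of the Brownian map, and to our knowledge it had no counterpart for the tree.

In this article we treat arbitrary subsets. Let $X$ be the CRT or the Brownian map, and let $d=2$ or $d=4$ be its dimension. Our main result, Theorem~\ref{thm:main}, says that almost surely \emph{a set $E\subseteq X$ has packing dimension strictly less than $d$ if it has a quasisymmetric embedding into a doubling space, a power quasisymmetric embedding into an independent copy of $X$, or a power quasisymmetric embedding into $X$ without fixed points.} The set and the embedding may depend on the realisation. In each case the bound $d$ is optimal. The word ``power'' is automatic for connected sets, and we show, for the tree, that it cannot be omitted in general.

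The theorem contains the non-embedding results for these two spaces in \cite{Tro} and the two rigidity theorems in \cite{MTrigid}. It also shows that the CRT is quasisymmetrically rigid and has no deterministic quasisymmetric model.

There are two main new ingredients. The first is an entropy argument for the tree: the order in which subtrees of different heights occur along an arc carries more information than a quasisymmetric map can erase. This contrasts with the theorem of Basu and Sly \cite{BS} that independent Poisson processes on the line are roughly isometric; see \cite{LYZ} for a rigidity result for random subsets of products of trees. The second ingredient is a decomposition of $X$ into independent blocks. It shows that an event which is rare at one scale occurs at few scales around \emph{every} point.

Section~\ref{sec:metric} contains the deterministic tools. In Sections~\ref{sec:tree} and~\ref{sec:map} we show that no ball of the tree, respectively the map, embeds into an independent copy. Section~\ref{sec:map} follows the strategy of Miller and Tian; we include a proof because we need a local form of their theorem. The main theorem is in Section~\ref{sec:main}, and Section~\ref{sec:disc} discusses its hypotheses. Each section gives its statements first and its proofs last.

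\section{Porosity and embeddings}\label{sec:metric}
\subsection{Quasisymmetric maps}
We write $D$ and $D'$ for the metrics of the source and the target, and $B(x,r)$ for open balls. Let $N(A,r)$ be the least number of sets of diameter at most $r$ that cover $A$. A space is \textbf{$K$-doubling} if $N(A,\frac12\diam A)\le K$ for all its bounded subsets $A$.

\begin{definition}
Let $\Psi$ be a homeomorphism of $[0,\infty)$. An embedding $\phi$ is \textbf{$\Psi$-quasisymmetric} if
\[
\frac{D'(\phi x,\phi y)}{D'(\phi x,\phi z)}\le\Psi\Big(\frac{D(x,y)}{D(x,z)}\Big)
\]
for all distinct $x,y,z$. It is \textbf{power quasisymmetric} if one can take $\Psi(t)=\Psi_K(t):=K\max\{t^K,t^{1/K}\}$ for some integer $K$.
\end{definition}

We use three standard facts, see \cite[Chapters 10 and 11]{Hei}.
\begin{enumerate}[(Q1)]
\item A quasisymmetric embedding of a connected space is power quasisymmetric.
\item A space that embeds quasisymmetrically into a doubling space is doubling.
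\item Consider a sequence of $\Psi$-quasisymmetric maps between subsets of two fixed compact spaces, with the diameters of domains and images bounded below. The maps and their inverses are uniformly equicontinuous. Hence a subsequence of their graphs converges, in the Hausdorff sense, to the graph of a $\Psi$-quasisymmetric embedding.
\end{enumerate}

\subsection{Two conditions on most scales}
Let $X$ be a compact metric space with a finite Borel measure $\mu$ of full support.

\begin{definition}
A set $E\subseteq X$ is \textbf{$(\eps,b)$-mean porous} if, for all large $n$ and all $x\in E$, at least $n/4$ of the integers $1\le j\le n$ satisfy
\begin{equation}\label{eq:porous}
\mu\{u\in B(x,2^{2-j}):\dist(u,E)\ge\eps2^{-j}\}\ge b\,\mu(B(x,2^{7-j})).
\end{equation}
The space $X$ is \textbf{doubling on average} if for every $\kappa>0$ there is $C$ such that
\[
\sum_{j=1}^nN\big(B(x,2^{-j}),\kappa2^{-j}\big)\le Cn\qquad\text{for all large $n$ and all $x\in X$.}
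\]
\end{definition}

The first lemma adapts an argument of Koskela and Rohde \cite{KR} to measures that are not doubling.

\begin{lemma}\label{lem:porous}
There is $\delta=\delta(\eps,b)>0$ such that the $2^{-n}$-neighbourhood of any $(\eps,b)$-mean porous set has measure $O(2^{-\delta n})$.
\end{lemma}

\begin{lemma}\label{lem:large}
If $X$ is doubling on average and $0<s<\dim_{\mathrm H}X$, then some compact $E\subseteq X$ with $\dim_{\mathrm H}E>s$ has a power quasisymmetric embedding into a Cantor subset of $[0,1]$.
\end{lemma}

\subsection{Proofs for Section \ref{sec:metric}}
\begin{proof}[Proof of Lemma~\ref{lem:porous}]
Normalise $\mu(X)=1$. For each $j$ take a maximal $2^{3-j}$-separated subset of the points $x\in E$ satisfying \eqref{eq:porous}. For each resulting pair $i=(x,j)$ let $B_i=B(x,2^{4-j})$, and let $H_i\subseteq B_i$ be the set on the left of \eqref{eq:porous}. Then $\mu(5B_i)\le\mu(H_i)/b$. Sets $H_i$ with the same $j$ are disjoint, and $\eps2^{-j}\le\dist(\cdot,E)\le2^{2-j}$ on $H_i$. So their overlap is bounded in terms of $\eps$.

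Let $Mg(u)=\sup_{B\ni u}\mu(5B)^{-1}\int_B|g|\,d\mu$. By the $5r$-covering lemma $M$ has weak type $(1,1)$ with constant $1$. Interpolation gives $\|Mg\|_{p'}\le Cp\|g\|_{p'}$, where $p\ge2$ and $p'$ is the conjugate exponent. For $f=\sum_i1_{B_i}$ and $g\ge0$ we obtain
\[
\int fg\,d\mu\le\sum_i\mu(5B_i)\inf_{B_i}Mg\le\frac1b\sum_i\int_{H_i}Mg\,d\mu\le C(\eps,b)\,p\,\|g\|_{p'}.
\]
Thus $\|f\|_p\le C(\eps,b)p$, and $2^{4\delta f}$ is integrable for some $\delta=\delta(\eps,b)>0$. For large $n$ we have $f\ge n/4$ on the $2^{-n}$-neighbourhood of $E$. Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Fix $s<s_1<\dim_{\mathrm H}X$. By the theorem of Mendel and Naor \cite{MN}, there is a closed $S\subseteq X$ with $\dim_{\mathrm H}S>s_1$ that carries an ultrametric $u$ with $D\le u\le LD$ for some $L$. By Frostman's lemma \cite{How}, $S$ supports a probability measure with $\nu(A)\le C(\diam A)^{s_1}$.

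Call the $u$-balls of radius $2^{-j}$ cells of generation $j$. The cell of generation $j$ containing $x$ has at most $N_j(x)=N(B(x,2^{-j}),2^{-j}/(3L))$ children. Start from a cell of generation $1$ with positive mass. In each retained cell keep the $m$ heaviest children, or all of them if there are fewer, and divide the cell's mass among them in proportion to $\nu$. This defines a measure $\tilde\nu$ on a compact set $E$. If $Q$ is the cell of generation $n$ containing $x\in E$ and $n$ is large, then
\[
\tilde\nu(Q)\le\nu(Q)\prod_{j<n}\max\{1,N_j(x)/m\}\le C2^{-ns_1}e^{C'n/m},
\]
with $C'$ independent of $m$. Hence $\dim_{\mathrm H}E>s$ when $m$ is large.

Points of $E$ have addresses $\omega\in\{0,\dots,m-1\}^{\mathbb N}$. Points whose addresses first differ in place $j$ are at distance comparable to $2^{-j}$. Their images under $\omega\mapsto\sum_j2\omega_j(2m)^{-j}$ are at distance comparable to $(2m)^{-j}$. This map is therefore power quasisymmetric.
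\end{proof}

\section{Result for the continuum random tree}\label{sec:tree}
\subsection{Spines and combs}
An excursion $\ex\colon[0,\sigma]\to[0,\infty)$ defines the pseudometric $\ex(s)+\ex(t)-2\min_{[s,t]}\ex$. The quotient is a rooted $\R$-tree $T$, and $\mu$ denotes the image of Lebesgue measure. A normalised Brownian excursion gives the CRT.

It is more convenient to use the It\^o measure $\NN$, with $\NN(\max\ex>h)=1/(2h)$. Consider a statement about two trees that is unaffected by rescaling either of them. By disintegration over the durations, it holds almost surely for independent CRTs if it holds $\NN\otimes\NN$-almost everywhere. The same applies to Brownian maps. We use these $\sigma$-finite measures in the proofs and still say ``almost surely''.

A \textbf{spine} is the arc from the root to a point sampled from $\mu$. By Bismut's decomposition, under $\NN(d\ex)\mu(dx)$ and given the length of the spine, the subtrees grafted on it form a Poisson process of intensity $4\,dx\,\NN(d\ex)$. Their positions and heights therefore form a Poisson process of intensity
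\begin{equation}\label{eq:intensity}
2h^{-2}\,dx\,dh,
\end{equation}
which we picture as a comb with a tooth of height $h$ at $x$. We sample countably many spines independently. Every arc of $T$ then has a subarc in one of them.

\subsection{Combs are rigid}
\begin{proposition}\label{prop:comb}
Let $\Pi,\Pi'$ be independent Poisson processes on $(0,\infty)^2$ with intensity \eqref{eq:intensity}. Almost surely there are no $\delta\in(0,1)$, $K\ge3$ and continuous, strictly increasing $\psi\colon[0,\delta]\to[0,\infty)$ with $\psi(0)=0$ such that
\begin{enumerate}[(i)]
\item $|\psi(x)-\psi(y)|\le K|\psi(x)-\psi(z)|$ whenever $|x-y|\le3|x-z|$;
\item for each $(x,h)\in\Pi$ with $x,h<\delta$ there is $(\psi(x),h')\in\Pi'$ such that $|\psi(x)-\psi(y)|\le Kh'$ whenever $|x-y|\le h$.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{thm:tree}
Let $T,T'$ be independent CRTs. Almost surely no ball of $T$ embeds quasisymmetrically into $T'$.
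\end{theorem}

\subsection{Proofs for Section \ref{sec:tree}}
We use patterns of $k$ teeth with $M$ possible heights. There are about $M^k$ equally likely patterns. We show that allowing a distortion $\psi$ makes a given pattern at most $C(K)^k$ times more likely, and then take $M$ much larger than $C(K)$.

Let $k=2^M$, and divide $\{1,\dots,k\}$ dyadically into intervals. For a word $w\in\{1,\dots,M\}^k$ let $I_i$ be the dyadic interval of size $2^{w_i}$ containing $i$.

\begin{lemma}\label{lem:words}
There are an integer $s$ and a set $\mathcal W$ of at least $M^k/(2Mk)$ words, all with $\sum_iw_i=s$, such that for $w\in\mathcal W$ and all $g_1,\dots,g_k>0$,
\[
\prod_{i=1}^k\frac{g_i}{G(I_i)}\le8^k2^{-s},\qquad\text{where }G(I)=\sum_{j\in I}g_j.
\]
\end{lemma}
\begin{proof}
For a dyadic interval $J$ let $n(J)=\#\{i\in J:2^{w_i}>|J|\}$, so that $\sum_Jn(J)=\sum_iw_i$. Let $\Delta(w)=\sum_I|n(J)-n(J')|$, where $I$ runs over dyadic intervals of size at least $2$ and $J,J'$ are the halves of $I$. We telescope each factor and use $p^n(1-p)^{n'}\le4^{-\min\{n,n'\}}=2^{|n-n'|-n-n'}$ to get
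\[
\prod_i\frac{g_i}{G(I_i)}=\prod_I\Big(\frac{G(J)}{G(I)}\Big)^{n(J)}\Big(\frac{G(J')}{G(I)}\Big)^{n(J')}\le2^{\Delta(w)-\sum_iw_i}.
\]
For a uniformly random word, $n(J)-n(J')$ has mean zero and variance at most $|I|/4$. Hence $\E\Delta\le\sum_{l\ge1}k2^{-l}2^{l/2-1}<3k/2$, and at least half of all words have $\Delta\le3k$. Among these, take the words with the most frequent value of $\sum_iw_i\in\{1,\dots,Mk\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comb}]
It suffices to treat a fixed integer $K$. For $w\in\mathcal W$ and $r>0$, let $A(w,r)$ be the event that $\Pi$ has exactly $k$ points in $[r,2kr)\times[4r,\infty)$ and that they satisfy
\[
(x_i,h_i)\in[ir,(i+\tfrac12)r]\times[2^{w_i+1}r,2^{w_i+2}r),\qquad1\le i\le k.
\]
The $i$th rectangle has intensity $2^{-w_i-2}$ and the whole window has intensity less than $k$. So $\Prob(A(w,r))\ge(4e)^{-k}2^{-s}$. These events are disjoint for distinct $w$. The probability $P$ of their union does not depend on $r$, and
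\[
2^sM^{-k/2}P\ge\frac{(4e)^{-k}M^{k/2}}{2Mk}\longrightarrow\infty\qquad(M\to\infty).
\]
Put $R=\lceil2^sM^{-k/2}\rceil$. Then $RP\to\infty$ and, since $P\le1$, we have $R\le2^{s+1}M^{-k/2}$ for large $M$. The windows for $r=(2k)^{-m}$, $2\le m\le R+1$, are disjoint. With probability tending to one, $A(w,r)$ therefore occurs for one of these $r$ and some $w\in\mathcal W$. Choose such a pair as a function of $\Pi$.

Suppose that $\psi$ exists, and let $M$ be large depending on $\psi$. All $x_i,h_i$ are at most $1/k<\delta$. Put $x_0=0$, $y_i=\psi(x_i)$ and $g_i=y_i-y_{i-1}$. We claim that $\Pi'$ contains points $(y_i,h_i')$, $1\le i\le k$, with
\begin{equation}\label{eq:constraints}
e^{-kR}\le g_1\le1,\qquad K^{-1}\le g_{i+1}/g_i\le K,\qquad h_i'\ge G(I_i)/(2K).
\end{equation}
Indeed, (i) gives $\psi(2x)\le K\psi(x)$, so $g_1\ge\psi(\delta)K^{-(M+1)(R+1)}\ge e^{-kR}$, while $g_1\le1$ by continuity. The second condition follows from (i), since $r/2\le x_i-x_{i-1}\le3r/2$. The gaps $[x_{j-1},x_j]$ with $j\in I_i$ form an interval that contains $x_i$ and has length at most $h_i$. So the third follows from (ii).

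Condition on $\Pi$. By the Mecke formula and Lemma~\ref{lem:words}, the expected number of $k$-tuples in $\Pi'$ satisfying \eqref{eq:constraints} is
\[
\int\prod_{i=1}^k\frac{4K\,dg_i}{G(I_i)}\le(32K)^k2^{-s}\int\prod_{i=1}^k\frac{dg_i}{g_i}
=(32K)^k2^{-s}kR(2\log K)^{k-1}
\le2k\Big(\frac{64K\log K}{\sqrt M}\Big)^k.
\]
Here the integrals are over the region given by the first two conditions. The bound tends to zero. Thus the existence of $\psi$ forces all but finitely many of a sequence of events whose probabilities tend to zero. By Fatou's lemma this has probability zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
By the Mecke formula, Proposition~\ref{prop:comb} holds simultaneously for the combs seen from any branch point on a spine of $T$ and any branch point on a spine of $T'$, in either direction.

Let $\phi$ be a $\Psi$-quasisymmetric embedding of a ball $B$. Choose an arc $I\subseteq B$ such that $I$ and $\phi(I)$ both lie in spines. Let $x$ be an interior point of $I$, and let $J\subseteq B$ be an arc that starts at $x$ and meets $I$ only there. Then $\phi(J)$ meets $\phi(I)$ only at the interior point $\phi(x)$. So it lies in a subtree grafted at $\phi(x)$, of height $h'$ say. If $J$ has length $h$, comparison with its endpoint gives $D'(\phi x,\phi y)\le\Psi(1)h'$ for all $y\in I$ with $D(x,y)\le h$.

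In particular, a branch point $x_0$ in the interior of $I$ is sent to a branch point. In arc length coordinates from $x_0$ and $\phi(x_0)$, the map $\phi$ satisfies (i) and (ii) with $K=\max\{3,\Psi(3)\}$ and small $\delta$. This is a contradiction.
\end{proof}

\section{The Brownian map}\label{sec:map}
\subsection{Definition of the Brownian map}
Let $\NN_y$ be the excursion measure of the Brownian snake \cite{LG99}. Under it, $\ex$ has distribution $\NN$, and the labels $Z$ are Brownian motion indexed by $T$, started from $y$ at the root. Regard $[0,\sigma]$ as a circle and put
\[
D^\circ(s,t)=Z_s+Z_t-2\max\Big\{\min_{[s,t]}Z,\ \min_{[t,s]}Z\Big\}.
\]
Let $D(s,t)$ be the infimum of $\sum_iD^\circ(s_i,t_i)$ over finite chains from $s$ to $t$ in which $t_i$ and $s_{i+1}$ give the same point of $T$. The quotient space $X$, with the image $\mu$ of Lebesgue measure, is the (free) Brownian map. It does not change when a constant is added to $Z$. Conditioning on $\sigma=1$ gives the usual Brownian map.

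The space $X$ is a geodesic sphere of Hausdorff dimension $4$. If $x_*$ is the point of least label, then $D(x_*,\cdot)=Z-\min Z$. Given $(X,D,\mu)$, the root and $x_*$ are independent samples from the normalised measure $\mu$. Finally, $D(u,v)\ge Z_u+Z_v-2Z_w$ for every $w$ on the arc of $T$ from $u$ to $v$. See \cite{LG10,LG13}.

\subsection{Balls of the Brownian map do not embed}
\begin{theorem}\label{thm:map}
Let $X,X'$ be independent Brownian maps. Almost surely no ball of $X$ embeds quasisymmetrically into $X'$.
\end{theorem}

As in \cite{MTrigid}, we show that an embedding would be quasiconformal in LQG coordinates, and then examine a point of differentiability. Let $h$ be a whole-plane Gaussian free field with average zero on the unit circle, and let $D_h$ be its $\sqrt{8/3}$-LQG metric. We write $\disc(z,r)$ for Euclidean discs and $D_h(\cdot,\cdot;V)$ for the internal metric of an open set $V$. We use the following results.
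\begin{enumerate}[(L1)]
\item $D_h$ is a length metric inducing the Euclidean topology, and $D_h(\cdot,\cdot;V)$ is determined by $h|_V$. Adding a continuous function $f$ to $h$ multiplies the length element by $e^{f/\sqrt6}$. Up to a random constant factor, the law of $D_h$ is invariant under translations and dilations \cite{GM}.
\item There is $\chi>0$ such that almost surely $D_h(z,w)=O(|z-w|^\chi)$ on compact sets. If $K_1,K_2$ are disjoint non-degenerate continua in a domain $V$, then $D_h(K_1,K_2;V)$ has finite moments of all positive and negative orders \cite[Theorem 1.7, Proposition 3.1]{DFGPS}.
\item The Brownian map is, up to a constant factor, the LQG sphere with its LQG metric \cite{MS,GM}. Place three typical points at $0,1,\infty$. On relatively compact open subsets of $\C\setminus\{0,1\}$ its field is then absolutely continuous with respect to $h$, modulo constants; see \cite[Section 2.4]{MTrigid}.
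\item Say that an open set has eccentricity at most $H$ if it lies between discs $\disc(z,r)$ and $\disc(z,Hr)$. Let $\phi$ be a homeomorphism of planar domains. Suppose that every point has arbitrarily small open neighbourhoods $A$ such that $A$ and $\phi(A)$ have eccentricity at most $H$. Then $\phi$ or $\bar\phi$ is quasiconformal \cite{Nta}. In particular $\phi$ has an invertible derivative almost everywhere.
\end{enumerate}

\subsection{Proofs for Section \ref{sec:map}}
\begin{lemma}\label{lem:decouple}
Let $V$ be a disc or a round annulus. There is $p$ with the following property. Let $V_1,\dots,V_m$ be translated dilates of $V$ that cover no point more than four times. If $F_i\ge0$ is determined by $h|_{V_i}$ modulo constants, then
\[
\E\prod_iF_i\le\prod_i(\E F_i^p)^{1/p}.
\]
The same holds if $F_i$ also depends on $h'|_{V_i'}$ modulo constants, for an independent field $h'$ and a second such family $(V_i')$.
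\end{lemma}
\begin{proof}
Modulo constants, $h$ is the standard Gaussian process on the Dirichlet space of $\C$. Its restriction to $V_i$ corresponds to the orthogonal complement $H_i$ of the functions that are constant on $V_i$. Let $P_i$ be the projection onto $H_i$. Then $\|P_if\|^2$ is the least energy of an extension of $f|_{V_i}$. By the Poincar\'e inequality, Sobolev extension and scale invariance, this is at most $C(V)\int_{V_i}|\nabla f|^2$.

Hence $\sum_iP_i\le p\,\mathrm{Id}$ for some $p=p(V)$. Equivalently, $\|\sum_iu_i\|^2\le p\sum_i\|u_i\|^2$ for all $u_i\in H_i$. By \cite[Theorem 1]{CDP}, the claimed inequality holds for jointly Gaussian vectors whose covariance matrix is at most $p$ times its block diagonal. Martingale approximation extends it to our setting. For two fields, use the direct sum of the two Hilbert spaces.
\end{proof}

Let $B^\bullet(z,t)$ be the $D_h$-ball together with the bounded components of its complement.

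\begin{lemma}\label{lem:round}
For $\Lambda>1$ and $\theta>0$ there is $H$ such that the following holds almost surely for every $z\in\C$. For all $j$ outside a set of upper density at most $\theta$, there is $r$ with
\[
\disc(z,r)\subseteq B^\bullet(z,2^{-j})\subseteq B^\bullet(z,\Lambda2^{-j})\subseteq\disc(z,Hr).
\]
\end{lemma}
\begin{proof}
For $v\in\C$ let $C_i=\partial\disc(v,e^{-i})$. Consider a loop between $C_{i+1}$ and $C_i$ that surrounds $v$, together with a path from $C_{i+1}$ to $C_{i-1}$ that stays between $C_{i+2}$ and $C_{i-2}$. Let $\ell_i$ be the infimum of their total $D_h$-length, and put
\[
Y_i=\log_2\big(1+\ell_i/D_h(C_{i+1},C_i)\big).
\]
The law of $Y_i$ does not depend on $i$ or $v$. A loop can be built from finitely many crossings of fixed domains, so $Y_i$ has all exponential moments by (L2).

Given $\theta'>0$, let $S_n=\sum_{i=1}^n(Y_i+1)1_{\{Y_i>L\}}$. Lemma~\ref{lem:decouple} gives $\E e^{4S_n/\theta'}\le2^n$ if the integer $L$ is large. By the Borel--Cantelli lemma, $S_n\le\theta'n$ for all large $n$ and all $v\in e^{-n-5}\Z^2$ in any given bounded set.

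Fix $z$, take $v$ nearest to $z$, and put $a_i=D_h(z,C_i)$ for $i\le n$. Any path from $z$ to $C_i$ meets the $i$th loop. Hence $a_{i-1}\le a_i+\ell_i\le2^{Y_i}a_i$, and a nearly optimal loop lies within distance $2^{Y_i+1}a_i$ of $z$. Let $R(t)$ be the Euclidean radius of $B(z,t)$ about $z$. If $a_i<t\le a_{i-1}$ and $Y_i\le L$, then $R(t)\le e^{2-i}$, and so
\begin{equation}\label{eq:inner}
B^\bullet(z,2^{L+1}t)\supseteq\disc(z,e^{-4}R(t)).
\end{equation}
The interval $(a_i,a_{i-1}]$ contains at most $Y_i+1$ powers of $2$, and $a_n=O(e^{-\chi n})$. So \eqref{eq:inner} holds for $t=2^{-j}$ outside a set of $j$ of upper density $O(\theta')$.

Finally, $R$ is monotone and $R(t)\ge ct^{1/\chi}$ for small $t$. By telescoping, the set of $j$ with $R(\Lambda2^{-j})>H'R(2^{-j-L-1})$ has upper density at most $C(\Lambda,L)/\log H'$. Take $\theta'$ small and then $H'$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:map}]
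An embedding of a ball is open by invariance of domain, and a length metric agrees locally with its internal metrics. By (L3) and (Q1) it therefore suffices to exclude a homeomorphism $\phi\colon U\to U'$ of planar domains that is power quasisymmetric from $D_h$ to $D_{h'}$, where $h,h'$ are independent.

\emph{Step 1: $\phi$ is quasiconformal.} Fix $z\in U$. For large $j$, define $j'$ by
\[
2^{-j'}\le\inf\{D_{h'}(\phi z,\phi u):u\in U,\ D_h(z,u)\ge2^{-j}\}<2^{1-j'}.
\]
Then $\phi(B^\bullet(z,2^{-j}))$ lies between the filled $D_{h'}$-balls about $\phi(z)$ of radii $2^{-j'}$ and $4\Psi(1)2^{-j'}$. For large $j$ the map $j\mapsto j'$ is at most $C$-to-one and $j'\le Cj$, where $C$ depends only on $\Psi$. Apply Lemma~\ref{lem:round} to both fields with $\Lambda=4\Psi(1)$ and $\theta<1/(1+C^2)$. For infinitely many $j$, neither $j$ nor $j'$ is exceptional. So (L4) applies.

Choose a point $z$ where $\phi$ has an invertible derivative $A$. Choose an integer $K$ such that $\phi$ is $\Psi_K$-quasisymmetric and the singular values of $A$ lie in $(1/K,K)$. It remains to exclude this for each fixed $K$.

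\emph{Step 2: a local obstruction.} Put
\begin{align*}
\Xi(v,r)&=\frac{D_h\big(v,v+r;\disc(v+r/2,3r/4)\big)}{D_h\big(v-r,\partial\disc(v-r,r/2)\big)},\\
\Theta(v',r)&=\frac{\inf_{x\in\disc(v',2Kr)}D_{h'}\big(x,\partial\disc(x,r/(2K))\big)}{\sup_{x,y\in\disc(v',2Kr)}D_{h'}\big(x,y;\disc(v',3Kr)\big)}.
\end{align*}
These are determined by $h|_{\disc(v,2r)}$ and $h'|_{\disc(v',3Kr)}$ modulo constants, and their laws do not depend on $v,v',r$. Since $\Theta>0$, there is $\kappa>0$ with $\Prob(\Theta>\Psi_K(\kappa))>0$. Also $\Prob(\Xi<\kappa)>0$, as one sees by adding a large smooth bump near $\disc(v-r,r/2)$ and using the Cameron--Martin theorem.

Say that $(v,v',r)$ is a \emph{conflict} if $\Xi(v,r)<\kappa$ and $\Theta(v',r)>\Psi_K(\kappa)$. This has a fixed probability $q>0$. Quasisymmetry for the triple $v,v+r,v-r$ rules out a conflict whenever
\begin{equation}\label{eq:noconflict}
\phi(v),\phi(v\pm r)\in\disc(v',2Kr)\quad\text{and}\quad|\phi(v+r)-\phi(v)|\ge r/(2K).
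\end{equation}

\emph{Step 3: counting.} Let $p$ be given by Lemma~\ref{lem:decouple} for discs. Put $S=20K^2$ and $Q=S(n+1)$, with $n$ so large that $(Q+2)^4(1-q)^{n/p}<1$. Let $r_m=Q^{-m}$, and let $z_m,z_m'\in(r_m/10)\Z^2$ be nearest to $z,\phi(z)$. Let $b$ be a rational vector within $1/(10Q)$ of $A(1,0)$, with $1/K\le|b|\le K$. For $1\le l\le n$ put
\[
v_{m,l}=z_m+lSr_m,\qquad v_{m,l}'=z_m'+lSr_mb.
\]
For all $m$ beyond some $m_0$, the map $\phi$ is within $r_m/(10K)$ of its affine approximation on $\disc(z,Qr_m)$. Then \eqref{eq:noconflict} holds for every triple $(v_{m,l},v'_{m,l},r_m)$, so none of them is a conflict.

The discs $\disc(v_{m,l},2r_m)$ are disjoint for fixed $m$, and lie at distances between $r_m$ and $r_{m-1}$ from $z$. So they are all disjoint. The same holds for the discs $\disc(v'_{m,l},3Kr_m)$, which lie at distances between $Kr_m$ and $Kr_{m-1}$ from $\phi(z)$.

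Fix $b,m_0,z_{m_0},z'_{m_0}$, for which there are countably many choices. The next $t$ pairs $(z_m,z_m')$ have at most $(Q+2)^{4t}$ possible values. For each of them, the probability of no conflict is at most $(1-q)^{nt/p}$ by Lemma~\ref{lem:decouple}. Let $t\to\infty$.
\end{proof}

\section{Subsets of full dimension}\label{sec:main}
\subsection{The main theorem}
In this section $X$ is the CRT and $d=2$, or $X$ is the Brownian map and $d=4$. We write $X'$ for an independent copy of $X$.

\begin{theorem}\label{thm:main}
Almost surely, a set $E\subseteq X$ has packing dimension, and hence Hausdorff dimension, strictly less than $d$ whenever it admits
\begin{enumerate}[(a)]
\item a quasisymmetric embedding into a doubling space, or
\item a power quasisymmetric embedding into $X'$, or
\item a power quasisymmetric embedding into $X$ without fixed points.
\end{enumerate}
Conversely, almost surely, for every $s<d$ there is a compact $E\subseteq X$ with $\dim_{\mathrm H}E>s$ that admits embeddings of all three kinds.
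\end{theorem}

The proof bounds the dimension by $d-\delta$ with a deterministic $\delta>0$. It depends only on the doubling constant of $E$ in (a), and on the distortion function in (b) and (c).

\begin{corollary}\label{cor:rigid}
Almost surely, no non-empty open set $U\subseteq X$ embeds quasisymmetrically into $X'$, and the inclusion is the only quasisymmetric embedding of $U$ into $X$. For each fixed metric space $Y$, almost surely $X$ is not quasisymmetrically equivalent to $Y$.
\end{corollary}

\subsection{Annuli around every point}
A \textbf{chart} on $X$ consists of a function $Z=D(o,\cdot)+a$, with $o\in X$ and $a\ge0$, and a number $c\in[1,2)$. It is \textbf{$n$-centred} at $x$ if $D(x,o)\le4^{-n}$ and $a\le4^{-n}$. For $j\in\Z$ put $r_j=c2^{-j}$. The $j$th \textbf{annulus} of the chart is
\[
A_j=\{r_j/4\le Z\le4r_j\},
\]
equipped with the metric $\min\{D/r_j,1/8\}$, the measure $r_j^{-d}\mu$ and the function $Z/r_j$. Its \textbf{core} is $\{r_j/3\le Z\le3r_j\}$. A ball of radius at most $1/20$ about a point of the core is a rescaled ball of $X$. If the chart is $n$-centred at $x$, with $n$ large and $j\le n$, then the core contains
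\[
S_j(x)=\{y:2^{-j}\le D(x,y)\le2^{1-j}\}.
\]
A measurable\footnote{Quasisymmetric maps between subsets of compact spaces extend to the closures. So the events below can be defined by quantifying over compact sets, and are universally measurable.} set of pairs of annuli is \textbf{negligible} if, almost surely, it contains no pair made of an annulus of $X$ and an annulus of $X'$, for any charts.

\begin{proposition}\label{prop:annuli}
The following hold for the $\sigma$-finite laws of $X$ and $X'$.
\begin{enumerate}[(i)]
\item Almost surely $X$ is doubling on average, and $\sum_{j=1}^n2^{jd}\mu(B(x,2^{-j}))\le Cn$ for all large $n$ and all $x$. The constant $C$ is deterministic.
\item Let the sets $\cE_\eps$ decrease to a negligible set as $\eps\downarrow0$, and let $\theta>0$. There is $\eps>0$ such that the following holds almost surely for all large $n$. Any $x\in X$ and $x'\in X'$ have $n$-centred charts for which there are no sequences
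\[
1\le j_1<\dots<j_m\le n,\qquad1\le j_1'<\dots<j_m'\le n,\qquad m\ge\theta n,
\]
with $(A_{j_i},A'_{j_i'})\in\cE_\eps$ for all $i$.
\item Let $\cE$ be negligible. Almost surely, for all large $n$, every $x\in X$ has an $n$-centred chart with $(A_j,A_{j'})\notin\cE$ whenever $j,j'\le n$ and $|j-j'|\ge13$.
\end{enumerate}
\end{proposition}

Miller and Tian prove a related independence property for the bands between filled balls of the Brownian plane \cite{MTsphere,MTrigid}. We need entire annuli, because the image of a subset can lie in any of their components.

\subsection{Proofs for Section \ref{sec:main}}
The projection $[0,\sigma]\to X$ is H\"older continuous with every exponent below $1/d$. So for every $\eta>0$,
\begin{equation}\label{eq:lower}
\mu(B(x,r))\ge r^{d+\eta}\qquad\text{for all small $r$ and all $x\in X$.}
\end{equation}
Fix $\lambda=2^{1/k}$ for an integer $k\ge1$, and write $\rho=4^{-n}$. We define a family $\cP_n$ of at most $8^n$ laws of spaces with a chart. Under each of them the time interval is cut into \emph{blocks}.

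\emph{Blocks of the tree.} The only law in $\cP_n$ is $\NN(\,\cdot\mid\max\ex\ge\rho)$, with $Z=\ex$ and $c=1$. After first reaching $\rho$, the excursion is a Brownian motion stopped at $0$. We cut it as follows. A block of \emph{level} $\ell$ starts at height $\ell$ and ends on first reaching $\ell/\lambda$ or $\ell\lambda$. The next block, its only \emph{child}, starts there. The rescaled blocks are i.i.d., and the level goes up with probability $1/(1+\lambda)<1/2$. The \emph{skeleton} is the sequence of levels.

\emph{Blocks of the map.} Call a snake excursion from $\ell>0$ \emph{long} if its labels reach $\ell/\lambda$ or $\ell\lambda$. By scaling, $\NN_\ell(\text{long})=C\ell^{-2}$. Given a long excursion, consider the subexcursions that start where an ancestral line first reaches $\ell/\lambda$ or $\ell\lambda$. Those that are themselves long are its \emph{children}, and there are finitely many. Remove them and mark their places. What remains is a block of \emph{level} $\ell$. Its labels lie in $[\ell\lambda^{-2},\ell\lambda^2]$, and if it has $m$ children it occupies $m+1$ time intervals.

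The special Markov property \cite[Appendix]{LG18} says that, given the snake truncated on leaving $(\ell/\lambda,\ell\lambda)$, these subexcursions form a Poisson process indexed by exit local time, with intensity the snake measure from the exit point. Hence, given the block, its children are independent, with laws $\NN_{\ell\lambda^{\pm1}}(\,\cdot\mid\text{long})$. On iterating, the rescaled blocks are the i.i.d.\ individuals of a Galton--Watson tree. This plane tree, with its levels, is the \emph{skeleton}.

If the skeleton is finite, the blocks cover $[0,\sigma]$ and $\min Z>0$. If $\min Z>0$, the skeleton is finite by uniform continuity of the labels. We let $\cP_n$ consist of the sub-probability measures
\[
\NN_y(\,\cdot\,;\ \min Z>0\mid\text{long}),\qquad y\in\rho\Z\cap[2^{-n},2^n].
\]
The chart is given by the labels $Z$ and by the number $c\in[1,2)$ with $y\in c2^{\Z}$.

\begin{lemma}\label{lem:transfer}
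Let $\mathcal B_n$ be a set of pairs of spaces with charts. Suppose that $(P\otimes P')(\mathcal B_n)\le2^{-40n}$ for all large $n$ and all $P,P'\in\cP_n$. Then almost surely, for all large $n$, any $x\in X$ and $x'\in X'$ have $n$-centred charts that form a pair outside $\mathcal B_n$.
\end{lemma}
\begin{proof}
To points $u,o\in X$ with $2^{-n}\le D(u,o)<2^n$ we attach a chart. For the tree take $Z=D(o,\cdot)$ and $c=1$. For the map let $y$ be the least multiple of $\rho$ exceeding $D(u,o)$, take $Z=D(o,\cdot)+y-D(u,o)$, and choose $c$ as above.

Sample $u,o$ from the normalised measure $\mu$. By re-rooting invariance we may take $o$ to be the root of the tree. For the map we may take $u$ to be the root and $o=x_*$, and then $Z$ is the labelling started from $y$. In both cases the distribution of the chart is at most $C4^n\sum_{P\in\cP_n}P$.

So the proportion of quadruples $(u,o,u',o')$ giving a pair in $\mathcal B_n$ has integral $O(2^{10n}2^{-40n})$. It is therefore almost surely $o(2^{-25n})$. By \eqref{eq:lower}, the proportion giving charts $n$-centred at $x$ and $x'$ is at least a constant times $\rho^{10}=2^{-20n}$, uniformly in $x,x'$.
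\end{proof}

Give a block of level $\ell$ and total duration $t$ the weight $w=1+t/\ell^d$. For the map let $W$ be the sum of all weights. For the tree let $W$ be the sum over blocks of level at least $\rho$, plus $\rho^{-2}$ times the time spent below $\rho$.

\begin{lemma}\label{lem:weight}
There are $C,\beta>0$, depending only on $\lambda$, with $P(W\ge t)\le Ce^{-\beta t}$ for all $t$, all $n$ and all $P\in\cP_n$.
\end{lemma}
\begin{proof}
For the tree, the law of $W$ does not depend on $n$. The last visit of a downward biased random walk to its starting point has an exponential tail. So do the i.i.d.\ weights and the time spent below $\rho$. The claim follows.

For the map, the duration of a block of level $1$ is at most the time spent at points whose ancestral labels stay in $[\lambda^{-2},\lambda^2]$. By the moment formula for the snake \cite[Chapter IV]{LG99}, the $p$th moment of this time under $\NN_1$ is $2^{p-1}p!$ times a sum over at most $4^p$ binary trees. Each of the $2p-1$ edges contributes at most the largest mean exit time of Brownian motion from that interval. So the moment is at most $C^pp!$, and $w$ has an exponential moment.

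Let $\xi$ be the number of children of a block. The skeleton is finite with positive probability. It is also infinite with positive probability, because $\NN_y(\min Z\le0)>0$. Hence $\E s^\xi<s$ for some $s\in(0,1)$, and then $\E[e^{\beta w}s^\xi]\le s$ for small $\beta$. Induction on $m$ gives $\E[e^{\beta W};\text{the skeleton has height}<m]\le s$. Let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:annuli}]
(i) By Lemmas~\ref{lem:transfer} and~\ref{lem:weight} it suffices to bound both sums by $C(W+n)$ when the chart is $n$-centred at $x$. Blocks meeting $B(x,2^{-j})$ have level at most $2^{3-j}$. Summing a geometric series for each block, and for the time below $\rho$ in the tree, gives $\sum_{j\le n}2^{jd}\mu(B(x,2^{-j}))\le CW$.

Next, each time interval of a block of level $\ell$ projects to a set of diameter at most $2(\lambda^2-\lambda^{-2})\ell$. Given $\kappa$, choose $\lambda$ so that this is at most $\kappa\ell/8$. For large $n$, the ball $B(x,2^{-j})$ is covered by $B(x,\kappa2^{-j-1})$ and the intervals of blocks with levels in $[\kappa2^{-j-4},2^{3-j}]$. There are at most $2W$ intervals in all, and each is used for a bounded number of $j$.

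\emph{Types.} From now on $\lambda=2$ and $n$ is large. For $j\le n$, call a block \emph{relevant} to $j$ if its level lies in $[r_j/64,64r_j]$. The relevant blocks contain all times with $r_j/8\le Z\le8r_j$. The \emph{type} $\tau_j$ records
\begin{itemize}
\item the levels of the relevant blocks and, in order, of their children, all divided by $r_j$;
\item the parent--child relations between relevant blocks;
\item the order in which their time intervals occur.
\end{itemize}
It is a function of the skeleton. Its \emph{size} is the number of relevant blocks plus the number of their children. There are finitely many types of each size, and the sizes of $\tau_1,\dots,\tau_n$ sum to at most $26W$.

The annulus $A_j$ is a function of $\tau_j$ and the rescaled relevant blocks. Only the metric needs an argument. In the map, a chain of length less than $r_j/8$ that starts in $A_j$ uses only times with labels in $(r_j/8,5r_j)$. Each of its terms $D^\circ$ is computed on an arc along which $Z>r_j/8$. By continuity, the relevant blocks show whether an arc has this property, and if it does they contain its minimum. The identifications in $T$ are those within blocks and those gluing a child to its mark. So the truncated metric is determined. For the tree the same argument applies with a single arc.

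Given the skeleton, the rescaled blocks are independent, and the law of each depends only on the ordered relative levels of its children. Consequently:
\begin{quote}
$(*)$ Given the skeleton, annuli whose indices differ pairwise by at least $13$ are independent, and $A_j$ has a law $\nu_{\tau_j}$ that depends only on its type.
\end{quote}
By scaling, $\nu_\tau$ does not depend on $j$, $n$ or $P$. We only consider types that occur with positive probability for some $j,n,P$. Under each $P$, the law of the space is absolutely continuous with respect to that of $X$. Hence every negligible set is $\nu_\tau\otimes\nu_{\tau'}$-null for all $\tau,\tau'$. Together with $(*)$ and Lemma~\ref{lem:transfer}, this proves (iii).

(ii) Choose $C$ so that $W,W'\le Cn$ outside an event of probability $2^{-41n}$. Choose $L$ so that each chart then has at most $\theta n/4$ indices whose type has size above $L$. Let $p_\eps$ be the maximum of $(\nu_\tau\otimes\nu_{\tau'})(\cE_\eps)$ over types of size at most $L$. This is a finite maximum, so $p_\eps\to0$ as $\eps\to0$.

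Suppose that sequences as in (ii) exist. Discard the pairs involving a large type, and sort the rest by the residues of $j_i$ and $j_i'$ modulo $13$. Some class contains at least $\theta n/338$ pairs. There are at most $4^n$ pairs of increasing sequences. By $(*)$, the total probability is at most
\[
2^{-41n}+4^np_\eps^{\theta n/338}.
\]
For small $\eps$ this is at most $2^{-40n}$, and Lemma~\ref{lem:transfer} applies.
\end{proof}

We also need the local form of Troscheit's theorem, which is noted in \cite[Section 4.2]{Tro}.

\begin{lemma}[Troscheit]\label{lem:stars}
Almost surely no ball of $X$ is doubling.
\end{lemma}
\begin{proof}
Let $Z$ denote height or label, measured from the root of an excursion. Consider excursions with $|Z|\le3r$ that contain $k$ points with $Z\ge2r$, any two of which are separated in the tree by a point with $Z\le r$. They have positive measure, and by scaling this measure tends to infinity as $r\to0$. So every arc of every spine carries such excursions for arbitrarily small $r$. The $k$ points have mutual distances in $[2r,12r]$, and $k$ is arbitrary.
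\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an integer $K$. By (Q2) we may assume that $E$ is $K$-doubling in case (a). In cases (b) and (c) we assume that the embedding $\phi$ is $\Psi$-quasisymmetric with $\Psi=\Psi_K$. We also assume that $E$ has more than one point. None of the exceptional events below depends on $E$ or $\phi$.

Call $j$ \emph{full} for $x\in E$ if every point of $S_j(x)$ is within $\eps2^{-j}$ of $E$. In cases (a) and (b) we first find $\eps=\eps(K)$ such that
\begin{equation}\label{eq:fewfull}
\text{for all large $n$, every $x\in E$ has at most $n/2$ full indices in $[1,n]$.}
\end{equation}
Choose $\kappa\le1/100$ with $\Psi(4\kappa)\le1/100$, and let $\eps\le\kappa/4$. If $j$ is large and full, pick $y_j\in E$ within $\eps2^{-j}$ of a point at distance $\frac32 2^{-j}$ from $x$. For any $c\in[1,2)$ we have $B(y_j,\kappa r_j)\subseteq S_j(x)$. So every point of this ball is within $\eps r_j$ of
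\[
F_j=E\cap B(y_j,2\kappa r_j).
\]
Accordingly, call a subset $F$ of an annulus an \emph{$\eps$-patch} if there is $y$ in the core such that $F\subseteq B(y,2\kappa)$ and every point of $B(y,\kappa)$ is within $\eps$ of $F$.

\emph{Step 1: \eqref{eq:fewfull} in case (a).} Let $\cE_\eps$ consist of the pairs whose first annulus has a $K$-doubling $\eps$-patch. If this holds for all $\eps$, a Hausdorff limit of the patches is a doubling set that contains a ball. So $\bigcap_\eps\cE_\eps$ is negligible by Lemma~\ref{lem:stars}. Apply Proposition~\ref{prop:annuli}(ii) with $\theta=1/4$ and $j_i'=j_i$.

\emph{Step 2: \eqref{eq:fewfull} in case (b).} Put $\kappa'=1/(2\Psi(4/\kappa))$. Let $\cE_\eps$ consist of the pairs $(A,A')$ such that some $\eps$-patch of $A$ has a $\Psi$-quasisymmetric embedding into $A'$ whose image has diameter in $[\kappa',1/16]$. By (Q3) and Theorem~\ref{thm:tree} or~\ref{thm:map}, the set $\bigcap_\eps\cE_\eps$ is negligible. Choose an integer $J$ with $\Psi(2^{1-J})\le1/2$. Take $\eps$ from Proposition~\ref{prop:annuli}(ii) with $\theta=1/(8KJ)$, and use the resulting $2Kn$-centred charts at $x$ and $\phi(x)$.

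For large full $j\le n$ define $j'$ by $2^{-j'}\le D'(\phi x,\phi y_j)<2^{1-j'}$. Compare $y_j$ with a point of $E$ at distance at least $\frac13\diam E$ from $x$. Power quasisymmetry gives
\begin{equation}\label{eq:linear}
-C\le j'\le Kj+C,
\end{equation}
where $C$ does not depend on $x$ or $j$. By the choice of $J$, we have $j_2'>j_1'$ whenever $j_2\ge j_1+J$.

For $u\in F_j$ we have $D(y_j,u)\le4\kappa D(y_j,x)$, so $D'(\phi y_j,\phi u)\le2^{-j'}/50$. Since $X$ is geodesic, some $u\in F_j$ has $D(y_j,u)\ge\kappa r_j/2$. For this point, $D'(\phi y_j,\phi u)\ge2^{-j'}/\Psi(4/\kappa)$. Hence $\phi(F_j)$ lies in $A'_{j'}$ and has rescaled diameter in $[\kappa',1/16]$. That is, $(A_j,A'_{j'})\in\cE_\eps$.

If \eqref{eq:fewfull} failed, we would obtain increasing sequences of at least $n/(2J)-O(1)$ such pairs in $[1,2Kn]^2$. This exceeds $\theta\cdot2Kn=n/(4J)$ for large $n$, a contradiction.

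\emph{Step 3: the dimension in cases (a) and (b).} If $j$ is not full, there is $v\in S_j(x)$ such that $H=B(v,\eps2^{-j-1})$ has distance at least $\eps2^{-j-1}$ from $E$. We bound the mass of $H$ from below.

Consider the pairs whose first annulus contains a ball of radius $\eps/4$, centred in the core, of mass less than $b_0$. Since $\mu$ has full support, these sets decrease to a negligible set as $b_0\downarrow0$. By Proposition~\ref{prop:annuli}(ii) there is $b_0>0$ such that $\mu(H)\ge b_0 2^{-jd}$, except for at most $n/8$ indices $j\le n$. By Proposition~\ref{prop:annuli}(i), we have $\mu(B(x,2^{7-j}))\le C'2^{-jd}$ with at most $n/8$ further exceptions.

Thus $E$ is $(\eps/2,b_0/C')$-mean porous. By Lemma~\ref{lem:porous} and \eqref{eq:lower}, any family of disjoint balls of radius $2^{-n}$ centred in $E$ has $O(2^{n(d+\eta-\delta)})$ members, for every $\eta>0$. So $E$ has upper box dimension at most $d-\delta$, where $\delta=\delta(K)>0$.

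\emph{Step 4: case (c).} Let $\cE$ consist of the pairs $(A,A')$ such that a subset of $A$ of upper box dimension above $d-\delta$ has a $\Psi$-quasisymmetric embedding into $A'$, with domain and image of diameter less than $1/8$. By case (b), $\cE$ is negligible.

Let $y\in E$, so that $\phi(y)\ne y$. Choose $x\ne y$ in $X$ so close to $y$ that $y\in S_j(x)$ and $\phi(y)\in S_{j'}(x)$ with $j\ge j'+13$. Take a chart at $x$ from Proposition~\ref{prop:annuli}(iii), with $n$ large. Then $A_j$ and $A_{j'}$ are neighbourhoods of $y$ and $\phi(y)$, and $(A_j,A_{j'})\notin\cE$. So a neighbourhood of $y$ in $E$ has upper box dimension at most $d-\delta$. Countably many such neighbourhoods cover $E$, and so its packing dimension is at most $d-\delta$.

\emph{Step 5: the converse.} Since $\dim_{\mathrm H}X=d$, Proposition~\ref{prop:annuli}(i) and Lemma~\ref{lem:large} give a compact, totally disconnected $E$ with $\dim_{\mathrm H}E>s$ and a power quasisymmetric embedding into $[0,1]$. The interval is doubling, and it is similar to a geodesic segment in $X'$ and to one in $X\setminus E$.
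\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rigid}]
By Proposition~\ref{prop:annuli}(i) and the mass distribution principle, every ball has dimension $d$. Balls are connected, so (Q1) applies to them. An embedding $U\to X$ other than the inclusion has no fixed points on some ball. The first two claims now follow from (b) and (c). If $X$ were equivalent to $Y$ with positive probability, then $X$ and $X'$ would be equivalent with positive probability.
\end{proof}

\section{The role of the distortion function}\label{sec:disc}
Power quasisymmetry entered the proof of Theorem~\ref{thm:main} through \eqref{eq:linear}. That bound prevents an embedding from jumping to a scale so small that a prescribed configuration can be found there. The following example shows that, for the tree, parts (b) and (c) fail without it.

\subsection*{Example: a set of almost full mass that embeds}
Let $T,T'$ be independent CRTs and $0<\eps<1$. We construct a compact $E\subseteq T$ with $\mu(E)>1-\eps$ that embeds quasisymmetrically into any given ball of $T'$ or of $T$.

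We use two consequences of the spinal decomposition. First, for each $t>1$ and $\mu$-almost every $x$, there are arbitrarily small $r$ with
\begin{equation}\label{eq:gap}
\mu(B(x,6tr))\le(1+1/t)\,\mu(B(x,r)).
\end{equation}
Indeed, the Poisson process of subtrees seen from $x$ is ergodic under scaling, and \eqref{eq:gap} has positive probability, since one short and very heavy subtree close to $x$ suffices. Second, every ball contains arbitrarily small rescaled copies, with distortion at most $2$, of every finite subset of an $\R$-tree. This holds because the It\^o measure charges every uniform neighbourhood of the contour function of a finite tree.

Let $t_i=2^{i+4}/\eps$, and let $T$ be the only ball of generation $0$. By \eqref{eq:gap}, Vitali's covering theorem applies to the corresponding closed balls $\overline B(x,t_ir)$. So we can choose finitely many balls $B(x,r)$ of generation $i$, with $r\le2^{-i}$, such that the balls $\overline B(x,t_ir)$ are disjoint and lie in balls of generation $i-1$, and at most $2/t_i$ of the mass is lost. Let $E$ be the intersection over $i$ of the closed unions of these balls. Then $\mu(E)>1-\eps$.

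Assign the given target ball to $T$. Suppose that a ball $Q$ has been assigned a target ball $Q'$. Place a copy of the centres of its children near the centre of $Q'$, scaled by a factor $s_Q$ smaller than those of the ancestors of $Q$. Assign to the child $B(x,r)$ the ball of radius $s_Qr$ about the copy of $x$. For small $s_Q$ these balls lie in $Q'$. In the limit we obtain a map $\phi$ on $E$. If $Q(x,y)$ is the last ball containing both $x$ and $y$, then $D'(\phi x,\phi y)$ is comparable to $s_{Q(x,y)}D(x,y)$, with absolute constants. With $\tau=D(x,y)/D(x,z)$ we get
\[
\frac{D'(\phi x,\phi y)}{D'(\phi x,\phi z)}\le C\tau\,\frac{s_{Q(x,y)}}{s_{Q(x,z)}}.
\]
The last quotient exceeds $1$ only if $Q(x,z)$ belongs to a later generation $i$ than $Q(x,y)$. In that case $\tau\ge(t_i-1)/2$. For bounded $\tau$ this leaves finitely many balls, so the quotient is bounded. Hence $\phi$ is quasisymmetric.

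\medskip
The proof of Theorem~\ref{thm:tree} uses that branch points must go to branch points. Nothing of the kind is available when the target is a surface, and we leave the following open.

\begin{question}
Does the CRT embed quasisymmetrically into an independent Brownian map?
\end{question}

\end{document}
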